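\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ph}{\mathsf{P}}
\newcommand{\KM}{\mathcal{P}}
\newcommand{\h}{\mathfrak{h}_N}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

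\title{\large\bf EDGE UNIVERSALITY FOR NON-COLLIDING BIRTH-AND-DEATH CHAINS IN AN ARBITRARY ENVIRONMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the top paths of $N$ non-colliding birth-and-death chains, started from the fully packed configuration, converge locally uniformly to the parabolic Airy line ensemble. The jump rates are arbitrary bounded functions of the position and may change with $N$. The only hypothesis is that one explicit spectral quantity diverges. This gives a quenched limit theorem for non-colliding random walks in a random environment, Sinai's walk included. We also find the local statistics in the bulk, which do remember the environment. For fixed $N$ we estimate collision probabilities in every environment and identify the process as independent chains conditioned not to collide. These results answer, in continuous time, questions of Assiotis and Nyamundanda. The proofs rest on descent contours that work for all environments at once.
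\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

This paper shows that the edge of a large system of non-colliding birth-and-death chains is universal. Whatever the jump rates, the top paths converge to the Airy line ensemble as soon as one explicit quantity diverges (Theorem~\ref{thm:edge}). We also describe the bulk (Theorem~\ref{thm:bulk}) and show that the process arises by conditioning independent chains not to collide (Theorem~\ref{thm:cond}).

Our starting point is the work of Assiotis and Nyamundanda \cite{AN}. They take a fixed number $N$ of chains which move only to the right, at position-dependent rates. They compute the tail of the first collision time and identify the chains conditioned never to collide. In \cite[Section 1.8]{AN} they propose to treat birth-and-death chains, to send $N$ to infinity, and to make the environment random. They expect the Airy line ensemble for perturbations of constant rates, and leave open which local limits occur in a complicated environment. We treat these three problems together.

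The Airy line ensemble \cite{PS,CH} is the central scaling limit for non-intersecting paths in the KPZ class. For homogeneous Bernoulli, geometric and Poisson walks, Dauvergne, Nica and Vir\'ag \cite{DNV} proved uniform convergence to it in all feasible parameter regimes. General i.i.d.\ increments are treated in \cite{DFW}, for slowly growing $N$. In inhomogeneous space, Tracy--Widom limits are known for one-sided particle systems with a macroscopic speed profile \cite{Petrov,KPS}. Quenched limits with a random centering appear for a growth model in \cite{GTW}. For general birth-and-death chains, Assiotis \cite{A18} introduced the Doob transform studied here, computed its correlation kernel at a fixed time, and took a limit at finite distance from the origin. This extended work on Chebyshev and Jacobi rates \cite{BK,CK}. To our knowledge no soft edge limit was known for general birth-and-death rates, even at a single time. In the bulk, homogeneous walks give the extended discrete sine kernel \cite{GP}, and an inhomogeneous sine kernel was found for domino tilings in \cite{ABPW}.

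For fixed $N$, collision tails are known for general random walks \cite{DW} and for the chains of \cite{AN}. Gallesco \cite{Gal} studied them on the logarithmic scale in Sinai's regime.

\subsection{Birth-and-death chains}

\begin{definition}[Environment]
An environment is a pair of sequences $b_x>0$, $d_x\ge0$, $x\in\Z=\{0,1,\dots\}$, with $d_0=0$ and $b_x+d_x\le\B$ for some $\B<\infty$. The associated chain $X$ has generator
\[
\mathsf Lf(x)=b_x\big(f(x+1)-f(x)\big)+d_x\big(f(x-1)-f(x)\big).
\]
We write $P_t(x,y)$ for its transition probabilities and $T_n$ for the hitting time of $n$.
\end{definition}

The case $d\equiv0$ contains the continuous-time model of \cite{AN}. Let $J$ be the symmetric tridiagonal matrix with $J(x,x)=b_x+d_x$ and $J(x,x+1)=-\sqrt{b_xd_{x+1}}$. Let $\theta_1^{(x)}\le\dots\le\theta_x^{(x)}$ be the eigenvalues of its restriction $J_x$ to $\{0,\dots,x-1\}$. Let $\mu_y$ be the spectral measure of $J$ at the site $y$. Set
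\[
Q_x(w)=\prod_{k=1}^x\Big(1+\frac{w}{\theta_k^{(x)}}\Big),\qquad G_y(w)=\int\frac{\mu_y(\dd\theta)}{w+\theta}.
\]

\subsection{Non-colliding process}

Let $\mathbf W^N=\{\bx\in\Z^N:x_1<\dots<x_N\}$, and let $\bd=(0,1,\dots,N-1)$ be the fully packed configuration. Under $\Pb_\bx$, let $\mathbf X$ consist of $N$ independent copies of $X$ started from $\bx$. Let $\mathcal T$ be the first time two of them meet. The Karlin--McGregor formula \cite{KM59} states that
\begin{equation}\label{eq:KM}
\KM_t(\bx,\by):=\Pb_\bx[\mathbf X(t)=\by,\ \mathcal T>t]=\det\big(P_t(x_i,y_j)\big)_{i,j=1}^N .
\end{equation}
It holds more generally for strong Markov processes, possibly killed, whose copies cannot change order without meeting.

\begin{definition}[Non-colliding process]
Let $q_j(x)$ be the coefficient of $w^j$ in $Q_x(w)$ and put
\[
\h(\bx)=\det\big(q_{j-1}(x_i)\big)_{i,j=1}^N .
\]
The non-colliding process $\hat{\mathbf X}=(\hat X_1<\dots<\hat X_N)$ has law $\Ph_\bx$, whose density with respect to $\Pb_\bx$ up to time $t$ is $\mathbf 1_{\{\mathcal T>t\}}\h(\mathbf X(t))/\h(\bx)$.
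\end{definition}

Lemma~\ref{lem:h} shows that this is well defined.

\subsection{Main results}

For $r>0$, $j\ge1$ and $x\in\Z$ set
\[
p_j(x;r)=\sum_{k=1}^x\Big(\frac{r}{r+\theta_k^{(x)}}\Big)^j,
\]
and interpolate linearly in $x$. Each $p_j(\cdot\,;r)$ is an increasing bijection of $[0,\infty)$; see Section~\ref{sec:phase}.

\begin{definition}[Edge scaling]\label{def:scaling}
Given integers $n>N$, let $z>0$ be the unique solution of $p_2(n;z)=N$. Write $p_j=p_j(\cdot\,;z)$ and set
\begin{gather*}
\sigma=\big(p_2(n)-p_3(n)\big)^{1/3},\qquad \sn(\tau)=p_2^{-1}(N+2\tau\sigma^2),\\
\st(\tau)=\frac{p_1(\sn(\tau))-N}{z},\qquad \xi(\tau,x)=\frac{p_1(x)-p_1(\sn(\tau))}{\sigma}.
\end{gather*}
The rescaled $i$-th path from the top is $\X_i(\tau)=\xi\big(\tau,\hat X_{N+1-i}(\st(\tau))\big)$.
\end{definition}

Thus we observe the top paths as they pass the site $n$. The numbers $p_1(x)/z$ and $p_2(x)/z^2$ are the mean and variance of the passage time from $0$ to $x$, under the law tilted by $e^{-zT_x}$.

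Put $F_{\tau,\xi}(\omega)=\omega^3/3+\tau\omega^2-\xi\omega$ and $g_s(\xi)=(4\pi s)^{-1/2}e^{-\xi^2/(4s)}$. For $m=1,2$ let
\[
\mathcal I_m(\tau,\xi;\tau',\xi')=\frac1{(2\pi\ii)^2}\int_{-a+\ii\R}\int_{a+\ii\R}
\frac{e^{F_{\tau',\xi'}(\omega)-F_{\tau,\xi}(\upsilon)}}{(\omega-\upsilon)^m}\,\dd\omega\,\dd\upsilon .
\]
Both lines are oriented upwards, and the value does not depend on $a>\max(|\tau|,|\tau'|)$. The \emph{parabolic Airy line ensemble} is the sequence of continuous curves $\mathcal A_1>\mathcal A_2>\cdots$ whose values at finitely many times form a determinantal point process with kernel
\[
K_{\mathcal A}(\tau,\xi;\tau',\xi')=\mathcal I_1(\tau,\xi;\tau',\xi')-\mathbf 1_{\{\tau<\tau'\}}\,g_{\tau'-\tau}(\xi'-\xi);
\]
see \cite{CH,DNV}. The law of $\mathcal A_1(0)$ is the GUE Tracy--Widom law. Our main result is the following.

\begin{theorem}[Edge universality]\label{thm:edge}
Consider any sequence of environments and integers $n>N$ along which $\sigma\to\infty$. Then under $\Ph_{\bd}$, for every $k$,
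\[
(\X_1,\dots,\X_k)\longrightarrow(\mathcal A_1,\dots,\mathcal A_k)
\]
in distribution, uniformly on compact sets. In particular, for $s\in\R$,
\begin{equation}\label{eq:TW}
\Ph_{\bd}\big[\hat X_N(\st(0)-s\sigma/z)<n\big]\longrightarrow\Pb[\mathcal A_1(0)\le s].
\end{equation}
\end{theorem}

No ellipticity, regularity or averaging of the rates is assumed, and $\B$ need not stay bounded along the sequence. In an i.i.d.\ environment the scaling becomes linear, with a random centering.

\begin{cor}[Random environment]\label{cor:random}
Let $(b_x,d_x)_{x\ge1}$ be i.i.d., with $b_x\ge\varepsilon_0$ and $b_x+d_x\le\B$ for all $x\ge0$, where $\varepsilon_0,\B>0$ are constants. Fix $\lambda>1$, take $n=\lfloor\lambda N\rfloor$, and put $\mathscr Z_N(t)=p_1^{-1}(N+zt)$. There are deterministic $\mathsf a,\mathsf b,\mathsf c>0$ such that, for almost every environment, $\st(0)\sim\mathsf aN$ and under $\Ph_{\bd}$
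\[
\frac{\hat X_{N+1-i}(t)-\mathscr Z_N(t)}{\mathsf cN^{1/3}}\bigg|_{t=\st(0)+\mathsf b\tau N^{2/3}}\longrightarrow\mathcal A_i(\tau)
\]
in the sense of Theorem~\ref{thm:edge}.
\end{cor}

This includes Sinai's regime $\E\log(d_1/b_1)=0$. There a single walk travels a distance of order $\log^2t$ in time $t$ \cite{Sinai}, while the top one of $N$ non-colliding walks travels a distance of order $N$ in a time of order $N$.

In the bulk the environment remains visible.

\begin{theorem}[Bulk statistics]\label{thm:bulk}
Consider a sequence of environments with a common bound $\B$, integers $n,N$, and times $t\to\infty$. Suppose that the equation
\begin{equation}\label{eq:Omega}
t+\frac N\Omega=\sum_{k=1}^n\frac1{\Omega+\theta_k^{(n)}}
\end{equation}
has a solution $\Omega$ in a fixed compact subset of the open upper half-plane. Put
\[
K_\Omega(s,x;s',y)=\frac1{2\pi\ii}\int_{\bar\Omega}^{\Omega}e^{(s'-s)w}\frac{Q_x(w)}{Q_y(w)}G_y(w)\,\dd w-\mathbf 1_{\{s<s'\}}P_{s'-s}(x,y),
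\]
where the path avoids $(-\infty,0]$. Then for fixed $m$ and distinct points $(t_i,x_i)$ within bounded distance of $(t,n)$,
\[
\Ph_{\bd}\big[x_i\in\hat{\mathbf X}(t_i)\text{ for all }i\le m\big]=\det\big(K_\Omega(t_i,x_i;t_j,x_j)\big)_{i,j=1}^m+o(1).
\]
\end{theorem}

For Poisson walks $K_\Omega$ is the extended discrete sine kernel. In general the density at $y$ is $\pi^{-1}\int\arg(\Omega+\theta)\mu_y(\dd\theta)+o(1)$, which varies from site to site.

We turn to fixed $N$. Let $\mathcal E_n$ be the event that no collision occurs when each chain is removed at its first visit to $n$. Set
\[
m(n)=\sum_{j=1}^n\frac1{\theta_j^{(n)}},\qquad \Sigma_k(n)^2=\sum_{j=k}^n\frac1{(\theta_j^{(n)})^2},\qquad
\mathrm A_N=\int_{u_1<\dots<u_N}\Delta(\mathbf u)\prod_i\varphi(u_i)\,\dd\mathbf u .
\]
Here $\Delta(\mathbf u)=\prod_{i<j}(u_j-u_i)$ and $\varphi$ is the standard Gaussian density. Convergence of laws in the next theorem is in total variation on bounded time intervals.

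\begin{theorem}[Collisions and conditioning]\label{thm:cond}
Fix an environment and $N\ge2$.
\begin{enumerate}
\item[(i)] For every $\bx\in\mathbf W^N$ we have $\Pb_\bx[\mathcal E_n]\sim\h(\bx)I(n)$ as $n\to\infty$. Here $I(n)$ does not depend on $\bx$, and for $n\ge2N$ the product $I(n)\prod_{k<N}\Sigma_k(n)^{N-k}$ lies between two positive constants depending only on $N$. Moreover $\Pb_\bx[\,\cdot\mid\mathcal E_n]\to\Ph_\bx$.
\item[(ii)] Suppose $\theta_1^{(n)}\Sigma_1(n)/\log\Sigma_1(n)\to\infty$, and let $n_t=\min\{n:m(n)\ge t\}$. Then for every $\bx$, as $t\to\infty$,
\[
\Pb_\bx[\mathcal T>t]\sim\mathrm A_N\,\h(\bx)\,\Sigma_1(n_t)^{-N(N-1)/2},
\]
and $\Pb_\bx[\,\cdot\mid\mathcal T>t]\to\Ph_\bx$.
\item[(iii)] Suppose $d_x>0$ for all $x\ge1$. Then $\Pb_\bx[\,\cdot\mid\mathcal T>t]\to\Ph_\bx$ for every $\bx$ if and only if $X$ is not exponentially ergodic.
\end{enumerate}
\end{theorem}

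Exponentially ergodic means that $\|P_t(x,\cdot)-\pi\|_1\le C_xe^{-ct}$ for some probability measure $\pi$ and some $c>0$. For $d\equiv0$, part (ii) recovers the leading term of the continuous-time collision tail in \cite{AN}.

\subsection{Examples}

Lemma~\ref{lem:sigma} shows that, for $1\le i\le N$ and $1\le j\le n-N$,
\begin{equation}\label{eq:sigma}
\frac{\min(i,j)}8\bigg(\frac{\theta^{(n)}_{N-i+1}}{\theta^{(n)}_{N+j}}\bigg)^2\le\sigma^3\le\min(N,n-N).
\end{equation}
In the first three examples $\B$ is fixed, and we take $i=\lceil N/2\rceil$ and $j=\min(N,n-N)$. We find $\sigma^3\asymp\min(N,n-N)$, so Theorem~\ref{thm:edge} applies whenever $N\to\infty$ and $n-N\to\infty$.

\begin{example}[Birth rates bounded below]
Let $b_x\ge\varepsilon_0$ and $n\le CN$, with any death rates. Since $\prod_k\theta_k^{(n)}\ge\varepsilon_0^n$ and $\theta_k^{(n)}\le2\B$ by Lemma~\ref{lem:basic}, we get $\theta_k^{(n)}\ge2\B(\varepsilon_0/2\B)^{n/k}$. This is bounded below for $k\ge N/2$.
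\end{example}

\begin{example}[Uniform drift]
If $\inf b>\sup d$, then $\theta_1^{(n)}\ge(\sqrt{\inf b}-\sqrt{\sup d})^2$ by \eqref{eq:form}. No restriction on $n/N$ is needed, and Theorem~\ref{thm:cond}(ii) applies too. This covers the pure-birth chains of \cite{AN}.
\end{example}

\begin{example}[Conductances]
Let $b_x=d_{x+1}\ge\varepsilon_0$. Comparing \eqref{eq:form} with the case of constant rates gives $\theta_k^{(n)}\asymp(k/n)^2$. Again $n/N$ is unrestricted.
\end{example}

\begin{example}[Some hypothesis is needed]
Let $d\equiv0$ and $b_{N-1}=1$. Let $b_0,\dots,b_{N-2}$ tend to $0$ and $b_N,\dots,b_{n-1}$ to $\infty$. By Proposition~\ref{prop:passage}, the time at which $\hat X_N$ reaches $n$ becomes a standard exponential variable. A diagonal sequence gives $N,n-N\to\infty$ without Tracy--Widom fluctuations.
\end{example}

\subsection{Strategy of proof}

\textbf{Step 1: the phase function.} The correlation kernel is a double contour integral. The environment enters its phase only through the numbers $p_j(x)$. Eigenvalue interlacing bounds increments of $p_{j+1}$ by increments of $p_j$. This replaces regularity of the rates and gives a cubic expansion.

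\textbf{Step 2: descent contours.} At the edge, a vertical line and a circle are descent contours in every environment, by concavity of the logarithm. In the bulk the line is replaced by a curve that depends only on $\Omega$.

\textbf{Step 3: the rough factor.} The kernel also contains the local Green function $G_y$, which need not converge. We absorb it into the reference measure. The strong Markov property shows that this measure is close to Lebesgue measure in the coordinate $\xi$.

\textbf{Step 4: passage times.} The passage time of one chain is a sum of independent exponential variables. For the top one of $N$ paths it is the smallest eigenvalue of a Wishart matrix. This controls the upper tail at the edge, and also the collision probabilities for fixed $N$.

\textbf{Step 5: uniform convergence.} As in \cite{CH}, we combine resampling with monotonicity. An exponential martingale excludes fast drops of a path, and a stopping time argument then excludes fast rises.

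\subsection{Extensions}

We do not treat chains on all of $\mathbb Z$, other initial conditions for large $N$, or the discrete-time dynamics of \cite{AN}. We do not prove that $\sigma\to\infty$ is necessary in Theorem~\ref{thm:edge}.

\paragraph*{Organisation of the paper.} Section~\ref{sec:kernel} contains the exact formulae and the contour estimates. Section~\ref{sec:process} contains the probabilistic estimates. Section~\ref{sec:proofs} proves the main results.

\section{Analysis of the Markov kernel}\label{sec:kernel}

\subsection{Contour representations}

The first lemma is classical for irreducible chains \cite{KM57,Keilson}. We include the proof because death rates may vanish.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] We have $0<\theta_k^{(x)}\le2\B$ and $\prod_k\theta_k^{(x)}=\prod_{y<x}b_y$. For $x<y$ and all $\theta$,
\begin{equation}\label{eq:interlace}
0\le\#\{k:\theta_k^{(y)}<\theta\}-\#\{k:\theta_k^{(x)}<\theta\}\le y-x .
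\end{equation}
\item[(ii)] For $w\in\mathbb C$ we have $\mathsf LQ_\cdot(w)=wQ_\cdot(w)$ and $P_tQ_\cdot(w)=e^{tw}Q_\cdot(w)$. For $x\le n$ and $\re w>-\theta_1^{(n)}$ we have $\E_x[e^{-wT_n}]=Q_x(w)/Q_n(w)$.
\item[(iii)] For $x\le y$ and a positively oriented contour around $[-2\B,0]$,
\[
P_t(x,y)=\frac1{2\pi\ii}\oint e^{tw}\frac{Q_x(w)}{Q_y(w)}G_y(w)\,\dd w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For finitely supported $f$,
\begin{equation}\label{eq:form}
\langle f,Jf\rangle=\sum_x\big(\sqrt{b_x}f(x)-\sqrt{d_{x+1}}f(x+1)\big)^2,
\end{equation}
so $0\le J\le2\B$. Expansion along the last row shows that $x\mapsto\det(w+J_x)/\prod_{y<x}b_y$ is the solution of $\mathsf Lf=wf$ with $f(0)=1$. For $w=0$ this solution is constant. This gives the product formula in (i) and identifies the solution with $Q_x(w)$. Inequality \eqref{eq:interlace} is Cauchy interlacing.

The matrix $\mathsf L+\B$ has non-negative entries and $|Q_x(w)|\le Q_x(|w|)$. So $P_t=e^{-\B t}\exp(t(\mathsf L+\B))$ can be applied to $Q_\cdot(w)$ term by term. Hence $e^{-tw}Q_{X(t)}(w)$ is a martingale. Optional stopping gives the Laplace transform of $T_n$ for $w>0$, and analytic continuation completes (ii).

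A closed path crosses each edge equally often in both directions, so
\begin{equation}\label{eq:closed}
\mathsf L^m(y,y)=(-J)^m(y,y),\qquad m\ge0.
\end{equation}
Thus $G_y$ is the Laplace transform of $P_t(y,y)$. By the strong Markov property at $T_y$, that of $P_t(x,y)$ is $G_yQ_x/Q_y$. This function is holomorphic off $[-2\B,0]$ and vanishes at infinity, and inversion gives (iii).
\end{proof}

Let $\psi_j(t,x)$ be the coefficient of $w^j$ in $e^{-tw}Q_x(w)$. Lemma~\ref{lem:basic}(ii) and column operations give
\begin{equation}\label{eq:psi}
P_s\psi_j(t+s,\cdot)=\psi_j(t,\cdot),\qquad \det\big(\psi_{j-1}(t,x_i)\big)_{i,j=1}^N=\h(\bx).
\end{equation}
For irreducible chains, the next lemma and the equal-time case of Proposition~\ref{prop:kernel} are in \cite{A18}.

\begin{lemma}\label{lem:h}
We have $\h>0$ on $\mathbf W^N$ and $\KM_t\h=\h$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:KM}, \eqref{eq:psi} and the Cauchy--Binet formula.

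Put $\nabla f(x)=f(x+1)-f(x)$. The relation $\mathsf Lq_j=q_{j-1}$ reads $\nabla q_j=\mathsf Cq_{j-1}$, where $\mathsf C$ is the inverse of the lower bidiagonal matrix with diagonal $b_x$ and subdiagonal $-d_x$. All minors of a non-negative bidiagonal matrix are non-negative. By Jacobi's formula for minors of an inverse, so are all minors of $\mathsf C$. Its principal minors are positive. Since $q_0=1$, subtracting consecutive rows gives
\[
\h(\bx)=\sum_{\by:\ x_i\le y_i<x_{i+1}}\ \sum_{\by'\in\mathbf W^{N-1}}\det\big(\mathsf C(y_i,y'_j)\big)\,\mathfrak h_{N-1}(\by').
\]
Positivity follows by induction on $N$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Under $\Ph_{\bd}$, the positions at finitely many positive times form a determinantal point process with kernel
\begin{multline}\label{eq:kernel}
K(s,x;t,y)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{e^{tw}w^NQ_x(v)}{e^{sv}v^NQ_y(w)}\,\frac{G_y(w)}{w-v}\,\dd w\,\dd v\\-\mathbf 1_{\{s<t\}}P_{t-s}(x,y).
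\end{multline}
Here $v$ runs over a circle centred at $0$. The $w$-contour surrounds this circle and $[-2\B,0]$. If $y\ge N$, it can be replaced by a vertical line to the right of the circle.
\end{proposition}

\begin{proof}
Put $\phi_j(t,y)=\partial_t^jP_t(0,y)=(\mathsf L^jP_t)(0,y)$. The backward equation and induction on $x$ give $P_t(x,y)=Q_x(\partial_t)P_t(0,y)$. Hence $\KM_t(\bd,\by)=\h(\bd)\det(\phi_{i-1}(t,y_j))$. The law of the positions $\bx^1,\dots,\bx^m$ at times $t_1<\dots<t_m$ is therefore
\[
\det\big(\phi_{i-1}(t_1,x^1_j)\big)\prod_{l<m}\KM_{t_{l+1}-t_l}(\bx^l,\bx^{l+1})\,\det\big(\psi_{i-1}(t_m,x^m_j)\big).
\]
The two families are biorthogonal, since
\[
\sum_y\phi_i(t,y)\psi_j(t,y)=(\mathsf L^iq_j)(0)=\mathbf 1_{\{i=j\}}.
\]
By the Eynard--Mehta theorem \cite{EM,Joh}, such a law is determinantal with kernel
\[
\sum_{j<N}\psi_j(s,x)\phi_j(t,y)-\mathbf 1_{\{s<t\}}P_{t-s}(x,y).
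\]
Insert Cauchy's formula for $\psi_j$ and Lemma~\ref{lem:basic}(iii) for $\phi_j$, and use
\begin{equation}\label{eq:geom}
\sum_{j<N}\frac{w^j}{v^{j+1}}=\frac{(w/v)^N-1}{w-v}.
\end{equation}
The term $-1$ gives an integrand holomorphic in $v$ inside the circle, so it drops out. For $y\ge N$ the integrand is $O(|w|^{-2})$ in any left half-plane, which justifies the last claim.
\end{proof}

\subsection{Analysis of the phase function}\label{sec:phase}

Dividing all rates by $z$ only rescales time, and leaves $p_j$, $\sigma$ and the law of $(\X_i)$ unchanged. \emph{In the proof of Theorem~\ref{thm:edge} we therefore take $z=1$.} No constant in that proof depends on the environment.

Put $u_k(x)=1/(1+\theta_k^{(x)})$. For integers $x<y$ let
\[
\chi(u)=\#\{k:u_k(y)>u\}-\#\{k:u_k(x)>u\}.
\]
By \eqref{eq:interlace}, $0\le\chi\le y-x$, with $\chi=y-x$ on $(0,1/(1+2\B))$. For $f\in C^1[0,1]$ with $f(0)=0$,
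\begin{equation}\label{eq:chi}
\sum_kf(u_k(y))-\sum_kf(u_k(x))=\int_0^1f'(u)\chi(u)\,\dd u .
\end{equation}
Take $f(u)=u^j$ and interpolate. We see that $p_j$ is an increasing bijection of $[0,\infty)$, and that for real $x<y$
\begin{equation}\label{eq:incr}
p_j(y)-p_j(x)\le y-x,\qquad p_{j+1}(y)-p_{j+1}(x)\le2\big(p_j(y)-p_j(x)\big).
\end{equation}

\begin{lemma}\label{lem:sigma}
The bounds \eqref{eq:sigma} hold.
\end{lemma}

\begin{proof}
Write $u_k=u_k(n)$ and $\theta_k=\theta_k^{(n)}$. Then $\sigma^3=\sum u_k^2(1-u_k)$ is at most $\sum u_k^2=N$ and at most $\sum(1-u_k^2)=n-N$.

Let $D=\sum_{k\le N}(1-u_k^2)=\sum_{k>N}u_k^2$. Splitting the sum at $N$ gives
\[
\sigma^3\ge u_N^2D/2+(1-u_N)D\ge D/2 .
\]
If $\theta_{N-i+1}\ge1$, the first expression for $D$ gives $D\ge3i/4$. Otherwise $u_{N+j}\ge\theta_{N-i+1}/(2\theta_{N+j})$, and the second gives $D\ge ju_{N+j}^2$.
\end{proof}

Now let $\sigma\to\infty$. For $M\ge1$ define the window
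\[
\mathscr C_M=\{(\tau,x)\in\R\times\Z:\ |\tau|\le M,\ |\xi(\tau,x)|\le M\}.
\]
Since $N\ge\sigma^3$, the function $\sn$ is eventually defined on $[-M,M]$. By \eqref{eq:incr}, uniformly on $\mathscr C_M$ and with $\xi=\xi(\tau,x)$,
\begin{equation}\label{eq:window}
\begin{gathered}
p_1(x)=N+\st(\tau)+\xi\sigma,\qquad p_2(x)=N+2\tau\sigma^2+O(\sigma),\\
p_3(x)=N-\sigma^3+O(\sigma^2).
\end{gathered}
\end{equation}
The same estimates hold at $x=\sn(\tau)$. As $p_1-p_2\ge p_2-p_3$, they give $\st(\tau)\ge\sigma^3-O(\sigma^2)>0$.

\begin{lemma}[Reference measure]\label{lem:measure}
Let $\nu_\tau=\sigma^{-1}\sum_yG_y(1)\delta_{\xi(\tau,y)}$. Uniformly in $|\tau|\le M$ and in intervals $I\subset[-M,M]$, we have $\nu_\tau(I)=|I|+O(1/\sigma)$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:closed} also holds for the chain killed at $x$, with $J_x$ in place of $J$. By the strong Markov property at $T_x$, for $y<x$,
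\[
G_y(1)-(1+J_x)^{-1}(y,y)=\E_y[e^{-T_x}]\int_0^\infty e^{-t}P_t(x,y)\,\dd t .
\]
Summing over $y<x$ gives $0\le\sum_{y<x}G_y(1)-p_1(x)\le1$. Finally, $\xi(\tau,\cdot)$ increases to $+\infty$ in steps of at most $1/\sigma$, and $\xi(\tau,0)\le-N/\sigma\to-\infty$.
\end{proof}

\begin{definition}[Phase function]
We set
\[
\F_{\tau,x}(w)=\st(\tau)(w-1)+N\log w-\log\frac{Q_x(w)}{Q_x(1)} .
\]
Its exponential is single-valued.
\end{definition}

\begin{proposition}[Properties of the phase function]\label{prop:phase}
Let $a=M+1$ and $r_\pm=1\pm a/\sigma$. For large $\sigma$ the following hold uniformly on $\mathscr C_M$, with $\F=\F_{\tau,x}$.
\begin{enumerate}
\item[(i)] $\F(1+\omega/\sigma)=F_{\tau,\xi(\tau,x)}(\omega)+O(1/\sigma)$, locally uniformly in $\omega\in\mathbb C$.
\item[(ii)] For $w=r_+(1+\ii\beta/\sigma)$ with $\beta\in\R$, we have $|e^{\F(w)-\F(r_+)}|\le(1+\beta^2/2)^{-1}$.
\item[(iii)] For $v=r_-e^{\ii\alpha/\sigma}$ with $|\alpha|\le\pi\sigma$, we have $|e^{\F(r_-)-\F(v)}|\le e^{-2\alpha^2/\pi^2}$.
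\item[(iv)] $x>N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $|\zeta|<1$,
\[
\F(1+\zeta)=\st(\tau)\zeta+\sum_{j\ge1}\frac{(-1)^{j-1}}j\big(N-p_j(x)\big)\zeta^j .
\]
The first three coefficients are given by \eqref{eq:window}. For $j\ge4$ we have $0\le u^2-u^j\le ju^2(1-u)$ on $[0,1]$, so $|N-p_j(x)|\le Cj\sigma^3$. This proves (i).

By Cauchy's estimates, (i) gives $\F'(r_\pm)=O(\sigma)$ and $\F''(r_\pm)=\sigma^2(\pm2a+2\tau+o(1))$. Direct differentiation gives
\[
r\F'(r)=r\st(\tau)+N-p_1(x;r),\qquad r^2\F''(r)=p_2(x;r)-N .
\]
Hence, for large $\sigma$,
\begin{equation}\label{eq:curv}
p_2(x;r_+)-N\ge\sigma^2,\qquad p_1(x;r_-)-p_2(x;r_-)-r_-\st(\tau)\ge\sigma^2 .
\end{equation}
The first inequality implies (iv), because $p_2(x;r_+)\le x$.

For $r>0$ and $u=r/(r+\theta)$, concavity of the logarithm gives
\begin{align*}
\frac{|r(1+\ii\eta)+\theta|^2}{(r+\theta)^2}&=1+u^2\eta^2\ge(1+\eta^2)^{u^2},\\
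\frac{|re^{\ii\eta}+\theta|^2}{(r+\theta)^2}&=1-2u(1-u)(1-\cos\eta)\le e^{-2u(1-u)(1-\cos\eta)}.
\end{align*}
Multiply over $\theta=\theta_k^{(x)}$ and use \eqref{eq:curv}. The left side of (ii) is then at most $(1+\beta^2/\sigma^2)^{-\sigma^2/2}$, and that of (iii) is at most $e^{-\sigma^2(1-\cos(\alpha/\sigma))}$. Both claims follow.
\end{proof}

\subsection{Contour manipulation}

The integral defining $G_y$ gives, uniformly in $y$,
\begin{equation}\label{eq:G}
\Big|\frac{G_y(1+\zeta)}{G_y(1)}-1\Big|\le2|\zeta|\ \text{ if }|\zeta|\le\tfrac12,\qquad
\Big|\frac{G_y(1+\zeta)}{G_y(1)}\Big|\le2\ \text{ if }|\arg\zeta|\le\tfrac{2\pi}3 .
\end{equation}
In the next two propositions $(\tau,x),(\tau',y)\in\mathscr C_M$, $\xi=\xi(\tau,x)$ and $\xi'=\xi(\tau',y)$. The error terms are uniform.

\begin{proposition}\label{prop:double}
Let $m\in\{1,2\}$, and let $\Gamma(w)$ be either $1$ or $G_y(w)/G_y(1)$. Then
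\[
\frac{\sigma^{2-m}}{(2\pi\ii)^2}\oint_{|v|=r_-}\int_{r_++\ii\R}\frac{e^{\F_{\tau',y}(w)-\F_{\tau,x}(v)}}{(w-v)^m}\,\Gamma(w)\,\dd w\,\dd v=\mathcal I_m(\tau,\xi;\tau',\xi')+o(1).
\]
\end{proposition}

\begin{proof}
Use the variables $\alpha,\beta$ of Proposition~\ref{prop:phase}. Then $\sigma(w-1)\to a+\ii\beta$, $\sigma(v-1)\to-a+\ii\alpha$, and $\sigma|w-v|\ge2a$. Part (i) and \eqref{eq:G} give locally uniform convergence of the integrand. Parts (ii) and (iii) give an integrable majorant.
\end{proof}

Let $\Pb^*$ be the law of the chain with transition probabilities
\[
P^*_s(x,y)=e^{-s}P_s(x,y)\frac{Q_y(1)}{Q_x(1)} .
\]
It has the same bridges as $X$.

\begin{proposition}[Local limit theorem]\label{prop:llt}
If $\tau'-\tau\ge1/M$, then
\[
P^*_{\st(\tau')-\st(\tau)}(x,y)=\frac{G_y(1)}\sigma\big(g_{\tau'-\tau}(\xi'-\xi)+o(1)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:window}, $p_2(y)-p_2(x)\ge\sigma^2/M$ for large $\sigma$, so $x<y$. Open the contour in Lemma~\ref{lem:basic}(iii) to the rays $w=1+\zeta$, $\zeta=Re^{\pm2\pi\ii/3}$, $R\ge0$. The left side becomes
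\[
\frac1{2\pi\ii}\int e^{\F_{\tau',y}(1+\zeta)-\F_{\tau,x}(1+\zeta)}\,G_y(1+\zeta)\,\dd\zeta .
\]
Apply \eqref{eq:chi} with $f(u)=u\zeta-\log(1+u\zeta)$. The exponent equals
\[
-\sigma(\xi'-\xi)\zeta+\int_0^1\frac{\zeta^2}{1+u\zeta}\,u\chi(u)\,\dd u .
\]
On the rays,
\[
\re\frac{\zeta^2}{1+u\zeta}=-\frac{R^2(1+uR)}{2|1+u\zeta|^2}\le-\frac{R^2}{2(1+R)} .
\]
Also $\int u\chi=(p_2(y)-p_2(x))/2$. With $\zeta=\omega/\sigma$, the real part of the exponent is therefore at most
\[
2M|\omega|-\frac{|\omega|^2}{4M(1+|\omega|/\sigma)} .
\]
For $\sigma\ge16M^2$ this and \eqref{eq:G} give a fixed integrable majorant. By Proposition~\ref{prop:phase}(i), the integral multiplied by $\sigma/G_y(1)$ is within $o(1)$ of
\[
\frac1{2\pi\ii}\int e^{(\tau'-\tau)\omega^2-(\xi'-\xi)\omega}\,\dd\omega=g_{\tau'-\tau}(\xi'-\xi).\qedhere
\]
\end{proof}

We next construct the contours for the bulk. Let $\Omega$ range over a compact subset of the upper half-plane. For a site $x\ge1$, with $\theta_k=\theta_k^{(x)}$, put
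\begin{gather*}
t_x=\sum_k\frac{\theta_k}{|\Omega+\theta_k|^2},\qquad N_x=\sum_k\frac{|\Omega|^2}{|\Omega+\theta_k|^2},\\
S_x(w)=t_xw+N_x\log w-\log Q_x(w).
\end{gather*}
Let $\ell(r)=\log(1+r^2)$ for $r\le0$ and $\ell(r)=(1+r^2)^{2/3}-1$ for $r\ge0$.

\begin{lemma}\label{lem:bulk}
We have $\re S_x(v)\ge\re S_x(\Omega)$ on the circle $|v|=|\Omega|$. There is a smooth curve $\gamma(r)$, $r\in\R$, in the upper half-plane, depending only on $\Omega$ and smoothly so, with the following properties. It meets the circle only at $\gamma(0)=\Omega$, transversally. Uniformly in $\Omega$,
\[
\gamma(r)\sim4|\Omega|^4r^{-4}\ \ (r\to-\infty),\qquad \gamma(r)\sim(3r^2/2)^{2/3}e^{2\pi\ii/3}\ \ (r\to+\infty),
\]
and $|\gamma'(r)|\le C(1+|r|)$. Finally
\[
\re S_x(\gamma(r))\le\re S_x(\Omega)-c\,t_x\,\ell(r),
\]
where $c>0$ depends only on $\B$ and the compact set.
\end{lemma}

\begin{proof}
On the circle, the inequality $\log s\le s-1$ gives
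\[
\log\Big|\frac{v+\theta}{\Omega+\theta}\Big|\le\frac{\theta\re(v-\Omega)}{|\Omega+\theta|^2}.
\]
Summing over $\theta=\theta_k$ proves the first claim.

Define $H(w)=\frac23w^{3/2}-4\re(\Omega)w^{1/2}-2|\Omega|^2w^{-1/2}$. A direct computation gives
\begin{equation}\label{eq:SH}
H'(w)=\frac{(w-\Omega)(w-\bar\Omega)}{w^{3/2}},\qquad S_x'(w)=H'(w)\sum_k\frac{\theta_k}{|\Omega+\theta_k|^2}\,\frac{\sqrt w}{w+\theta_k}.
\end{equation}
Let $\gamma$ be the steepest descent curve of $H$, given by $H(\gamma(r))=H(\Omega)-r^2$. Its tangent at $\Omega$ makes the angle $(\pi-\arg\Omega)/4$ with the radial direction, so it is transversal to the circle. We orient it outwards.

If $\sqrt\Omega=p+\ii q$, then $H(\Omega)=\frac{16}3(-p^3+\ii q^3)$. So $H(\gamma(r))$ stays in the open second quadrant. But $H$ is real on the positive axis and imaginary on the negative axis. Hence $\gamma$ stays in the upper half-plane, where $H$ has no other critical point. It is thus defined for all $r$, and each end tends to $0$ or $\infty$.

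For $0\le\theta\le2\B$,
\begin{equation}\label{eq:repos}
\re\frac{\sqrt w}{w+\theta}=\frac{(|w|+\theta)\re\sqrt w}{|w+\theta|^2}\ge\frac{\re\sqrt w}{|w|+2\B}.
\end{equation}
By \eqref{eq:SH}, $\re S_x(\gamma(r))$ is strictly decreasing in $|r|$ on each branch. So $\gamma$ does not meet the circle again. It tends to $0$ as $r\to-\infty$ and to $\infty$ as $r\to+\infty$. The asymptotics of $\gamma$ and of $\gamma'=-2r/H'(\gamma)$ follow from those of $H$.

Consequently the right side of \eqref{eq:repos} is at least $c(1+r^2)^{-1}$ for $r\le0$ and at least $c(1+r^2)^{-1/3}$ for $r\ge0$. Integrating \eqref{eq:SH} along $\gamma$ gives the last claim.
\end{proof}

\section{Estimates for the non-colliding process}\label{sec:process}

\subsection{Passage times}

Let $f_n$ be the density of $T_n$ under $\Pb_0$. By Lemma~\ref{lem:basic}(ii), it is the density of a sum of independent exponential variables with rates $\theta_k^{(n)}$. For $j<n$ the Laplace transform of $f_n^{(j)}$ is $w^j/Q_n(w)$. Hence for $x<n$ the density of $T_n$ under $\Pb_x$ is
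\begin{equation}\label{eq:fx}
f_{x,n}=\sum_{j\le x}q_j(x)f_n^{(j)} .
\end{equation}
Let each chain move to the right at unit speed after it hits $n$, and apply the Karlin--McGregor formula to these processes. For $x_N<n$, we find that on the event $\mathcal E_n$ the $N$ hitting times have density
\begin{equation}\label{eq:exit}
\det\big(f_{x_i,n}(t_j)\big)_{i,j=1}^N,\qquad t_1>\dots>t_N>0 .
\end{equation}
Taking $\bx=\bd$ shows that, on the same set,
\[
\varpi_n(\mathbf t):=\det\big(f_n^{(i-1)}(t_j)\big)\,\frac{\prod_{i<j}(t_i-t_j)}{\prod_{j<N}j!}\ \ge0 .
\]
Densities of this form are known in random matrix theory as P\'olya ensembles \cite{FKK}.

Let $\mathbf g_1,\dots,\mathbf g_n$ be independent standard complex Gaussian vectors in $\mathbb C^N$, and put
\[
W_n=\sum_{k=1}^n\frac{\mathbf g_k\mathbf g_k^*}{\theta_k^{(n)}} .
\]

\begin{proposition}\label{prop:passage}
Let $n>N$ and let $\hat T_n$ be the first time $\hat X_N$ hits $n$. The eigenvalues of $W_n$ have density $\varpi_n$. Under $\Ph_{\bd}$, the time $\hat T_n$ has the law of the smallest one. For $0<r<r'$,
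\begin{equation}\label{eq:tailbound}
\Ph_{\bd}[\hat T_n\le t]\le\frac1{(2\pi\ii)^2}\oint_{|v|=r}\int_{r'+\ii\R}\frac{e^{tw}w^NQ_n(v)}{e^{tv}v^NQ_n(w)}\,\frac{\dd w\,\dd v}{(w-v)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:KM} to the chain killed at $n$, then \eqref{eq:psi} and Cauchy--Binet:
\[
\Ph_{\bd}[\hat T_n>t]=\h(\bd)^{-1}\det\Big(\E_{i-1}\big[\psi_{j-1}(t,X(t));\,T_n>t\big]\Big).
\]
The process $\psi_{j-1}(t,X(t))$ is a martingale, polynomial in $t$, and $T_n$ has exponential moments. By optional stopping the entries equal $\int_t^\infty f_{i-1,n}(s)\psi_{j-1}(s,n)\,\dd s$. The leading term of $\psi_j(s,n)$ is $(-s)^j/j!$. So \eqref{eq:fx} and Andr\'eief's identity give
\[
\Ph_{\bd}[\hat T_n>t]=\int_{t_1>\dots>t_N>t}\varpi_n(\mathbf t)\,\dd\mathbf t .
\]
In particular $\varpi_n$ is a probability density.

Let $\mathbf t$ have this density and let $W=U\operatorname{diag}(\mathbf t)U^*$, with $U$ an independent Haar unitary matrix. Let $A$ be positive definite with distinct eigenvalues $a_i$. The Harish-Chandra--Itzykson--Zuber formula states that
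\[
\int e^{-\operatorname{tr}AW}\,\dd U=\frac{\det(e^{-a_it_j})\prod_{j<N}j!}{\Delta(\mathbf a)\prod_{i<j}(t_i-t_j)} .
\]
By Andr\'eief's identity,
\[
\E e^{-\operatorname{tr}AW}=\frac{\det\big(a_i^{j-1}/Q_n(a_i)\big)}{\Delta(\mathbf a)}=\prod_k\det\big(1+A/\theta_k^{(n)}\big)^{-1}=\E e^{-\operatorname{tr}AW_n}.
\]
Thus $W$ and $W_n$ have the same law.

Finally, $\varpi_n=\det(f_n^{(i-1)}(t_j))\det(\psi_{i-1}(t_j,n))$, and the Laplace transform of $f_n^{(i)}$ shows that $\int f_n^{(i)}(s)\psi_j(s,n)\,\dd s=\mathbf 1_{\{i=j\}}$. So the expected number of points $t_i\le t$ is
\[
\sum_{j<N}\int_{-\infty}^tf_n^{(j)}(s)\psi_j(s,n)\,\dd s .
\]
It bounds $\Ph_{\bd}[\hat T_n\le t]$. For all real $s$ and $j\le n-2$ we have $f_n^{(j)}(s)=(2\pi\ii)^{-1}\int_{r'+\ii\R}w^je^{sw}Q_n(w)^{-1}\dd w$. Insert this and Cauchy's formula for $\psi_j$, integrate over $s$, and use \eqref{eq:geom} as before. This gives \eqref{eq:tailbound}.
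\end{proof}

\subsection{Martingale control}

We return to the edge, with $z=1$ and $\sigma\to\infty$. Fix $k$ and write $\X=(\X_1,\dots,\X_k)$. The paths $\X_i$ are right-continuous, with jumps of size at most $1/\sigma$. For $\varepsilon,h\in(0,1)$ let
\[
D_\rho=\big\{\X_i(\tau)<\X_i(\rho)-\varepsilon\text{ for some }i\le k\text{ and }\tau\in[\rho,\rho+h]\big\}.
\]

\begin{proposition}[No fast drops]\label{prop:drop}
Let $M\ge1$ and let $\mathcal K\subset\{\xi_1>\dots>\xi_k\}$ be compact. There is $C=C(M,\mathcal K)$ such that, for all $\varepsilon,h\in(0,1)$ and all stopping times $\rho$ with values in $[-M,M]$,
\[
\limsup\Ph_{\bd}\big[\X(\rho)\in\mathcal K,\ \X(M+2)\in\mathcal K,\ D_\rho\big]\le Ce^{-\varepsilon^2/(4h)} .
\]
The stopping time may vary along the sequence.
\end{proposition}

\begin{proof}
Condition on the past up to $\rho$, on the configuration at $\st(M+2)$, and on the lower $N-k$ paths. Assume $\X(\rho),\X(M+2)\in\mathcal K$. All estimates below are uniform in these data.

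Let $\mathbb B$ be the law of $k$ independent bridges of $X$ on $[\st(\rho),\st(M+2)]$ with the endpoints of the top $k$ paths. Let $\mathcal N$ be the event that they do not collide. Let $\mathcal U$ be the event that they stay strictly above $\hat X_{N-k}$. By the strong Markov property and the definition of $\Ph$, the top $k$ paths have law $\mathbb B[\,\cdot\mid\mathcal N\cap\mathcal U]$.

\textbf{Step 1: removing the lower paths.} We claim that
\begin{equation}\label{eq:FKG}
\mathbb B[D_\rho\mid\mathcal N\cap\mathcal U]\le\mathbb B[D_\rho\mid\mathcal N]\le\mathbb B[D_\rho]/\mathbb B[\mathcal N].
\end{equation}
First replace the three events by the versions that inspect only a finite set of times. The joint weight of the positions at these times, restricted to $\mathcal N$, is a product of factors $P_s(x,y)$ and $\mathbf 1_{\{x<y\}}$. Each factor has non-negative $2\times2$ minors, the first by \eqref{eq:KM}. So the weight $\mathsf w$ satisfies $\mathsf w(e\vee e')\mathsf w(e\wedge e')\ge\mathsf w(e)\mathsf w(e')$. Under this condition the FKG inequality \cite{FKG} says that an increasing and a decreasing event are negatively correlated. Here $\mathcal U$ is increasing and $D_\rho$ is decreasing. Now let the finite sets increase to a dense set containing $\st(\rho+h)$. By right-continuity we obtain \eqref{eq:FKG}.

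By \eqref{eq:KM}, Proposition~\ref{prop:llt} and strict total positivity of the Gaussian kernel, $\mathbb B[\mathcal N]\ge c(M,\mathcal K)>0$ for large $\sigma$. It remains to bound the probability that one bridge drops by more than $\varepsilon$.

\textbf{Step 2: removing the endpoint.} Consider a bridge from $x$ to $y$. Let $Y$ be its position at time $\st(M+1)$. Up to that time its density with respect to $\Pb^*$ is
\[
\frac{P^*_{\st(M+2)-\st(M+1)}(Y,y)}{P^*_{\st(M+2)-\st(\rho)}(x,y)} .
\]
Fix $R$. By Proposition~\ref{prop:llt}, on the event $|\xi(M+1,Y)|\le R$ this density is eventually at most a constant $C(M,\mathcal K)$ which does not depend on $R$. By Proposition~\ref{prop:llt} and Lemma~\ref{lem:measure}, the bridge probability of this event is within $o(1)$ of the corresponding Brownian bridge probability. The latter tends to $1$ as $R\to\infty$. Since $\rho+h\le M+1$, it suffices to bound the probability of a drop under $\Pb^*$.

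\textbf{Step 3: the martingale.} For $w>0$, Lemma~\ref{lem:basic}(ii) shows that
\[
\tau\longmapsto\exp\big(-\F_{\tau,X(\st(\tau))}(w)\big)
\]
is a positive $\Pb^*$-martingale. Take $w=1-\omega/\sigma$ with $\omega=\varepsilon/(2h)$. At the first time of a drop, the rescaled path is within $1/\sigma$ of its initial value minus $\varepsilon$. So it lies in a fixed window $\mathscr C_{M'}$. By Proposition~\ref{prop:phase}(i), the martingale has then grown by a factor of at least
\[
e^{\varepsilon\omega-h\omega^2-o(1)}=e^{\varepsilon^2/(4h)-o(1)} .
\]
Doob's maximal inequality completes the proof.
\end{proof}

\subsection{Expansion of the collision probability}

Here the environment and $N$ are fixed. For $\mathbf k\in\mathbf W^N$ put
\[
I_{\mathbf k}(n)=\int_{t_1>\dots>t_N>0}\det\big(f_n^{(k_i)}(t_j)\big)\,\dd\mathbf t,\qquad I(n)=I_{\bd}(n).
\]
By \eqref{eq:fx}, \eqref{eq:exit} and Cauchy--Binet, for $n>x_N$,
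\begin{equation}\label{eq:CB}
\Pb_\bx[\mathcal E_n]=\sum_{\mathbf k\in\mathbf W^N,\ k_N\le x_N}\det\big(q_{k_j}(x_i)\big)\,I_{\mathbf k}(n).
\end{equation}
As in \cite{AN}, the point is that the smallest index dominates.

\begin{proposition}\label{prop:expansion}
Let $\Pi(n)=\prod_{k<N}\Sigma_k(n)^{-(N-k)}$. For $n\ge2N$ we have $c_N\Pi(n)\le I(n)\le C_N\Pi(n)$. For $\mathbf k\ne\bd$ we have $I_{\mathbf k}(n)=o(\Pi(n))$. If $\theta_1^{(n)}\Sigma_1(n)\to\infty$, then
\[
I(n)\sim\mathrm A_N\Sigma_1(n)^{-N(N-1)/2}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: upper bounds.} Let $n\ge2j$. Split the $n$ exponential variables into $j$ classes by the residue of their index modulo $j$. The sum of the $i$-th class has variance at least $\Sigma_i(n)^2/j$. Its density is Lipschitz and log-concave. The maximum of a log-concave density is at most the inverse of its standard deviation \cite{BC}, and the $L^1$ norm of its derivative is twice its maximum. Putting one derivative on each class gives
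\begin{equation}\label{eq:L1}
\|f_n^{(j)}\|_1\le\prod_{i=1}^j\frac{2\sqrt j}{\Sigma_i(n)} .
\end{equation}
Now $|I_{\mathbf k}(n)|\le\prod_i\|f_n^{(k_i)}\|_1$, which gives $I(n)\le C_N\Pi(n)$. If $\mathbf k\ne\bd$, then $k_i\ge i-1$ for all $i$ and $k_N\ge N$. Also $\Sigma_i(n)\ge\sqrt{n-i+1}/(2\B)\to\infty$ for each $i$. Hence $I_{\mathbf k}(n)=o(\Pi(n))$.

\textbf{Step 2: lower bound.} Let $t_1>\dots>t_N$ be the eigenvalues of $W_n$. By Proposition~\ref{prop:passage},
\[
I(n)=\prod_{j<N}j!\ \E\prod_{i<j}(t_i-t_j)^{-1}.
\]
Let $R_k=\sum_{j\ge k}(\mathbf g_j\mathbf g_j^*-1)/\theta_j^{(n)}$. Then $\E\operatorname{tr}R_k^2=N^2\Sigma_k(n)^2$. So with probability at least $1/2$ we have $\|R_k\|\le N\sqrt{2N}\,\Sigma_k(n)$ for all $k\le N$. The matrix $W_n-R_k$ is a multiple of the identity plus a positive semidefinite matrix of rank less than $k$. Weyl's inequalities give $t_k-t_N\le2\|R_k\|$, and the lower bound follows.

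\textbf{Step 3: the Gaussian case.} Let $\tilde f_n$ be the density of $(T_n-m(n))/\Sigma_1(n)$ under $\Pb_0$. If $\theta_1^{(n)}\Sigma_1(n)\to\infty$, Lyapunov's central limit theorem applies and $\Sigma_i(n)\sim\Sigma_1(n)$ for each $i$. By \eqref{eq:L1}, each derivative of $\tilde f_n$ is bounded in $L^1$, hence also in $L^\infty$. Therefore $\tilde f_n\to\varphi$ locally uniformly, and in $L^1$ by Scheff\'e's lemma. The inequality $\|f'\|_1^2\le4\|f\|_1\|f''\|_1$ gives convergence of all derivatives in $L^1$. Finally,
\[
\det\big(\varphi^{(i-1)}(u_j)\big)=\prod_{i<j}(u_i-u_j)\prod_i\varphi(u_i),
\]
whose integral over $u_1>\dots>u_N$ is $\mathrm A_N$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:edge}}

\begin{proof}
As before we take $z=1$.

\textbf{Step 1: point processes.} Fix $\tau_1<\dots<\tau_m$. With respect to the measures $\nu_{\tau_l}$, the points $\X_i(\tau_l)$ form a determinantal process with kernel
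\[
\frac\sigma{G_y(1)}\,\frac{e^{-\st(\tau')}Q_y(1)}{e^{-\st(\tau)}Q_x(1)}\,K(\st(\tau),x;\st(\tau'),y).
\]
The middle factor is a conjugation and does not change the determinants. By Propositions~\ref{prop:kernel}, \ref{prop:phase}(iv), \ref{prop:double} and~\ref{prop:llt}, this kernel equals $K_{\mathcal A}+o(1)$ uniformly on each window.

Consider the numbers of points in finitely many bounded intervals at these times. By Lemma~\ref{lem:measure}, their joint factorial moments converge to those for $\mathcal A$. By Hadamard's inequality the limiting moments determine the law. So the counts converge jointly in distribution.

\textbf{Step 2: no escape to infinity.} Fix $\tau$ and $R>0$. Let $x$ be the first site with $\xi(\tau,x)\ge R$. By \eqref{eq:tailbound} and Proposition~\ref{prop:double} with $m=2$,
\[
\Ph_{\bd}[\X_1(\tau)\ge R]\le\Ph_{\bd}[\hat T_x\le\st(\tau)]\le\mathcal I_2(\tau,R;\tau,R)+o(1).
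\]
Taking $a=|\tau|+1$ in the definition gives $|\mathcal I_2(\tau,R;\tau,R)|\le C_\tau e^{-2R}$. Hence the counts in half-lines $(\xi,\infty)$ also converge jointly. This is convergence of the finite-dimensional distributions of $\X$.

\textbf{Step 3: uniform convergence.} Fix $M\ge1$ and $\eta>0$. The limit curves are continuous and strictly ordered. So there is a compact set $\mathcal K_0\subset\{\xi_1>\dots>\xi_k\}$ whose interior contains $(\mathcal A_i(\tau))_{i\le k}$ for all $\tau\in[-M,M+2]$, with probability at least $1-\eta$. Let $\varepsilon\in(0,1)$ be so small that the closed $3\varepsilon$-neighbourhood $\mathcal K$ of $\mathcal K_0$, in the maximum norm, still lies in this chamber.

Take a grid $\tau_j=-M+jh$ of $[-M,M]$. Let $\mathcal G$ be the event that $\X(M+2)$ and all $\X(\tau_j)$ lie in $\mathcal K_0$, and that $|\X(\tau_{j+1})-\X(\tau_j)|<\varepsilon$ for all $j$. By Step 2, $\liminf\Ph_{\bd}[\mathcal G]\ge1-2\eta$ if $h$ is small.

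Let $\rho$ be the first time at which $\X$ is at distance at least $2\varepsilon$ from its value at the last grid point. Put $\rho=M$ if there is no such time. Suppose $\mathcal G$ occurs and $\tau_j<\rho<\tau_{j+1}$. Then $\X(\rho)\in\mathcal K$ once $1/\sigma<\varepsilon$. For some $i$, one of the following holds.
\begin{itemize}
\item $\X_i(\rho)\le\X_i(\tau_j)-2\varepsilon$. Then $D_{\tau_j}$ occurs.
\item $\X_i(\rho)\ge\X_i(\tau_j)+2\varepsilon$. Then $\X_i(\tau_{j+1})<\X_i(\rho)-\varepsilon$, so $D_\rho$ occurs.
\end{itemize}
Proposition~\ref{prop:drop} gives, for small $h$,
\[
\limsup\Ph_{\bd}[\rho<M]\le2\eta+(2M/h+1)\,Ce^{-\varepsilon^2/(4h)}\le3\eta .
\]
Thus, outside an event of asymptotic probability at most $3\eta$, the process $\X$ stays within $2\varepsilon$ of the step function through its grid values. These values converge in distribution, and $\mathcal A$ is continuous. As $\eta$ and $\varepsilon$ are arbitrarily small, the convergence is uniform on $[-M,M]$.

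For \eqref{eq:TW}, write $\st(0)-s\sigma=\st(\tau)$. Then $\xi(\tau,n)=s$, and $|\tau|\le|s|/\sigma$ by \eqref{eq:incr}. The event in \eqref{eq:TW} is $\{\X_1(\tau)<s\}$, and the claim follows.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:random}}

\begin{proof}
For an interval $I$ of sites let $p_j^I(r)=\operatorname{tr}\,(r(r+J_I)^{-1})^j$, where $J_I$ is the restriction of $J$ to $I$. Decoupling two adjacent intervals is a perturbation of rank at most two. It changes the eigenvalue counting function by at most $2$, so
\[
|p_j^{I\cup I'}-p_j^I-p_j^{I'}|\le2 .
\]
In particular $c_j(r)=\lim_{|I|\to\infty}\E p_j^I(r)/|I|$ exists.

Cut $[x,y)$ into blocks of fixed length $L$. Then $p_j(y;r)-p_j(x;r)$ is a sum of bounded i.i.d.\ terms, up to an error $O(L+(y-x)/L)$. Apply Hoeffding's inequality and the Borel--Cantelli lemma, and let $L\to\infty$. Almost surely, for $j\le3$,
\begin{equation}\label{eq:lln}
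\frac{p_j(y;r)-p_j(x;r)}{y-x}\longrightarrow c_j(r)
\end{equation}
uniformly over $0\le x<y\le2n$ with $y-x\ge N^{1/4}$. Since $r\partial_rp_j=j(p_j-p_{j+1})$, these ratios are uniformly Lipschitz in $\log r$ by \eqref{eq:incr}. So \eqref{eq:lln} holds locally uniformly in $r>0$.

The case $j=1$ shows that the empirical measure of the $\theta_k^{(n)}$ converges to a deterministic measure $\kappa$ on $[0,2\B]$, and $c_j(r)=\int(r/(r+\theta))^j\kappa(\dd\theta)$. Since $\prod_k\theta_k^{(n)}\ge\varepsilon_0^n$, we have $\kappa(\{0\})=0$. Hence $c_2$ increases strictly from $0$ to $1$, and $z\to z_*$, where $\lambda c_2(z_*)=1$.

Write $c_j=c_j(z_*)$, so that $c_1>c_2>c_3$. Then $\sigma^3\sim\lambda(c_2-c_3)N\to\infty$ and $\st(0)\sim\lambda(c_1-c_2)N/z_*$. By \eqref{eq:lln} and \eqref{eq:incr}, uniformly on each window,
\[
\st(\tau)-\st(0)=\frac{2c_1\sigma^2}{c_2z_*}\big(\tau+o(1)\big),\qquad \xi(\tau,x)=\frac{c_1(x-\sn(\tau))}\sigma+o(1).
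\]
Also $\sn(\tau)=\mathscr Z_N(\st(\tau))$. The convergence in Theorem~\ref{thm:edge} is locally uniform, so it is unaffected by these $o(1)$ changes of time and height.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bulk}}

\begin{proof}
Multiplying \eqref{eq:Omega} by $\Omega$ gives $t\Omega+N=t_n\Omega+N_n$. Since $\Omega$ is not real, $t_n=t$ and $N_n=N$. Let $(s,x)$ and $(s',y)$ be within bounded distance of $(t,n)$. By \eqref{eq:interlace}, for $f\in C^1[0,2\B]$,
\begin{equation}\label{eq:BV}
\sum_kf(\theta_k^{(x)})=\sum_kf(\theta_k^{(n)})+O(\|f\|_{C^1}).
\end{equation}
Hence $t_x,t_y=t+O(1)$ and $N_x,N_y=N+O(1)$.

In \eqref{eq:kernel} take $|v|=|\Omega|$. Deform the $w$-contour to $\gamma$ and its complex conjugate. This is allowed because the integrand is bounded near $0$ in the sectors crossed and decays exponentially at infinity. We cross the pole $w=v$ exactly when $v$ lies on the arc from $\bar\Omega$ to $\Omega$ through $|\Omega|$. The residue gives the integral in $K_\Omega$. So $K-K_\Omega$ is the double integral over the new contours.

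Conjugate both kernels by $|Q_y(\Omega)/Q_x(\Omega)|$. On $\gamma$ we have $|G_y(w)|\le C/|w|$. By Lemma~\ref{lem:bulk}, the conjugated difference is at most
\[
C\int_\R e^{-ct_y\ell(r)}\,e^{C|\gamma(r)|}\,|\gamma(r)|^{-C}\bigg(\oint\frac{|\dd v|}{|\gamma(r)-v|}\bigg)(1+|r|)\,\dd r .
\]
The inner integral is $O(1+|\log|r||)$ by transversality. The factors other than this one and $e^{-ct_y\ell(r)}$ are together at most $C'e^{C'\ell(r)}$. Since $t_y\to\infty$, the bound tends to $0$.

It remains to see that the conjugated $K_\Omega$ is bounded. By \eqref{eq:BV}, $|Q_x(w)/Q_y(w)|$ is comparable to $|Q_x(\Omega)/Q_y(\Omega)|$ for $w$ on the arc and for $w=1$. This bounds the integral term. It also bounds the other term, because $P^*\le1$. The determinants of $K$ and $K_\Omega$ therefore differ by $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}

\begin{proof}
Write $V_n(\bx)=\Pb_\bx[\mathcal E_n]$ and $U_t(\bx)=\Pb_\bx[\mathcal T>t]$.

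\textbf{Part (i).} The asymptotics follow from \eqref{eq:CB} and Proposition~\ref{prop:expansion}. Consider the density of $\Pb_\bx[\,\cdot\mid\mathcal E_n]$ up to time $s$. On the event that no chain has reached $n$, it equals $\mathbf 1_{\{\mathcal T>s\}}V_n(\mathbf X(s))/V_n(\bx)$. So it converges almost surely to the density of $\Ph_\bx$, and Scheff\'e's lemma applies.

\textbf{A reduction.} Suppose that
\begin{equation}\label{eq:ratio}
U_t(\by)/U_t(\bx)\longrightarrow\h(\by)/\h(\bx)\qquad\text{for all }\bx,\by .
\end{equation}
Let $\mathcal L$ be the generator of $\KM_t$. Each of its rows has finitely many non-zero entries, and $\mathcal L\h=0$. So $\partial_t\log U_t(\bx)=\mathcal LU_t(\bx)/U_t(\bx)\to0$. It follows that $U_{t-s}(\by)/U_t(\bx)\to\h(\by)/\h(\bx)$ for each $s$. Scheff\'e's lemma then gives $\Pb_\bx[\,\cdot\mid\mathcal T>t]\to\Ph_\bx$.

\textbf{Part (ii).} Write $s_n=\Sigma_1(n)$, $a_n=1/\theta_1^{(n)}$ and $l_n=N^2s_n\log s_n$. For large $n$ these sequences are non-decreasing, and $a_nl_n=o(s_n^2)$ by hypothesis. The argument for \eqref{eq:chi}, in the variable $1/\theta$, gives for $n<n'$
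\begin{equation}\label{eq:ms}
\begin{gathered}
0\le m(n+1)-m(n)\le a_{n+1},\\
0\le s_{n'}^2-s_n^2\le2a_{n'}\big(m(n')-m(n)\big).
\end{gathered}
\end{equation}
Let
\[
n_-=\max\{n:m(n)+l_n\le t\},\qquad n_+=\min\{n\ge n_t:m(n)-l_n\ge t\}.
\]
The latter exists because $m(n)\ge s_n^2/a_n$. For large $t$ we have $n_-<n_t\le n_+$ and $m(n_+)-m(n_-)\le2a_{n_+}+2l_{n_+}$. By \eqref{eq:ms}, $s_{n_-}\sim s_{n_t}\sim s_{n_+}$.

Lemma~\ref{lem:basic}(ii) gives $\E_xe^{\pm(T_n-m(n))/s_n}\le C_x$ for large $n$. So $\Pb_x[|T_n-m(n)|\ge l_n]=O(s_n^{-N^2})$.

If $\mathcal T>t$ and all chains have reached $n_-$ by time $t$, then $\mathcal E_{n_-}$ occurs. If $\mathcal E_{n_+}$ occurs and no chain has reached $n_+$ by time $t$, then $\mathcal T>t$. Therefore
\[
V_{n_+}(\bx)-O(s_{n_t}^{-N^2})\le U_t(\bx)\le V_{n_-}(\bx)+O(s_{n_t}^{-N^2}).
\]
Part (i) and Proposition~\ref{prop:expansion} give the tail asymptotics, which imply \eqref{eq:ratio}.

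\textbf{Part (iii), necessity.} By \eqref{eq:KM} for two chains,
\[
U_t(\bd)\le\Pb_{(0,1)}[\mathcal T>t]\le\|P_t(0,\cdot)-P_t(1,\cdot)\|_1 .
\]
If $X$ is exponentially ergodic, this decays exponentially. On the other hand, convergence of the conditioned law on the event $\{\mathbf X(1)=\bd\}$ would give $U_{t-1}(\bd)/U_t(\bd)\to1$. This is a contradiction.

\textbf{Part (iii), sufficiency.} Let $\pi_y=\prod_{k=1}^yb_{k-1}/d_k$. The operator $-\mathsf L$ on $\ell^2(\pi)$ is unitarily equivalent to $J$, its spectrum is $\operatorname{supp}\mu_0$, and \cite{KM57}
\[
P_t(x,y)=\pi_y\int e^{-t\theta}Q_x(-\theta)Q_y(-\theta)\,\mu_0(\dd\theta).
\]
If $0\notin\operatorname{supp}\mu_0$, then $\theta_1^{(n)}$ is bounded below and part (ii) applies. If $0$ is an isolated point of the support, then $X$ is positive recurrent with a spectral gap, hence exponentially ergodic. So we may assume that $0$ is an accumulation point of $\operatorname{supp}\mu_0$.

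By irreducibility, all $\KM_t(\bx,\by)$ are positive for $t>0$. Suppose $\bx',\by'\in\mathbf W^N$ are obtained from $\bx,\by$ by increasing one coordinate of each by $1$. View configurations as sets. The Desnanot--Jacobi identity gives
\begin{multline*}
\KM_t(\bx,\by)\KM_t(\bx',\by')-\KM_t(\bx,\by')\KM_t(\bx',\by)\\
=\KM_t(\bx\cap\bx',\by\cap\by')\,\KM_t(\bx\cup\bx',\by\cup\by')\ge0 .
\end{multline*}
Multiply these inequalities along increasing paths from $\bd$ to $\bx$ and from $\bd$ to $\by$. We obtain $\KM_t(\bx,\by)\KM_t(\bd,\bd)\ge\KM_t(\bx,\bd)\KM_t(\bd,\by)$. Sum over $\by$ and use Andr\'eief's identity:
\[
\frac{U_t(\bx)}{U_t(\bd)}\ge\frac{\KM_t(\bx,\bd)}{\KM_t(\bd,\bd)}
=\frac{\int\Phi_\bx(\boldsymbol\theta)\,e^{-t\sum\theta_i}\Delta(\boldsymbol\theta)^2\,\mu_0^{\otimes N}(\dd\boldsymbol\theta)}{\h(\bd)\int e^{-t\sum\theta_i}\Delta(\boldsymbol\theta)^2\,\mu_0^{\otimes N}(\dd\boldsymbol\theta)} .
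\]
Here $\Phi_\bx(\boldsymbol\theta)=\det(Q_{x_i}(-\theta_j))/\Delta(-\boldsymbol\theta)$ is a polynomial with $\Phi_\bx(0)=\h(\bx)$.

The measure $\Delta^2\mu_0^{\otimes N}$ has compact support containing the origin. So the integrals concentrate there as $t\to\infty$, and
\[
\liminf_{t\to\infty}\frac{U_t(\bx)}{U_t(\bd)}\ge\frac{\h(\bx)}{\h(\bd)}\qquad\text{for every }\bx .
\]
On the other hand,
\[
\sum_\bx\KM_1(\bd,\bx)\frac{U_t(\bx)}{U_t(\bd)}=\frac{U_{t+1}(\bd)}{U_t(\bd)}\le1=\sum_\bx\KM_1(\bd,\bx)\frac{\h(\bx)}{\h(\bd)} .
\]
By Fatou's lemma, no ratio can have a strictly larger upper limit. This proves \eqref{eq:ratio}.
\end{proof}

\end{document}
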